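# On factorization of pentagons for arbitrary flux-tube excitations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the Born-level multiparticle pentagon transitions of planar $\mathcal N=4$ super Yang–Mills theory from the one-loop flux-tube Hamiltonian, for any number of excitations of any type. We construct eigenstates of the full $psu(2,2|4)$ open spin chain, covering scalars, fermions, gluons, gluon bound states of both helicities and their descendants. In this basis, every transition that preserves the number of large excitations is a product of two-body functions, including its SU(4) structure.

## 1 Introduction

Null polygonal Wilson loops in planar $\mathcal N=4$ super Yang–Mills theory can be expanded in the excitations of the color flux tube [2]. The building blocks of this expansion are the pentagon transitions between eigenstates of two adjacent squares [3]. The method relies on the conjecture [1,3,4,5] that these factorize,

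$$
P(\mathbf p|\mathbf q)=\frac{\prod_{i,j}P(p_i|q_j)}{\prod_{i>j}P(p_i|p_j)\prod_{i<j}P(q_i|q_j)}, \tag{1.1}
$$

up to a rational SU(4) tensor when scalars or fermions are present. Belitsky [1] tested (1.1) for excitations of different types against tree and one-loop NMHV heptagons and octagons, with at most three particles per state. Further tests were made in [5], and the SU(4) tensors were computed recursively from conjectured components in [6].

Much less has been derived from the dynamics. At Born level the excitations form an open spin chain [7]. Belitsky, Derkachov and Manashov [8] solved its $sl(2)$ sectors and proved (1.1) for $N$ identical particles. Ref. [9] treated an $sl(2|1)$ sector, which does not see the SU(4) tensors. Sever, Tumanov and Wilhelm [10] constructed the two-particle singlet states, in which gluons, fermions and scalars mix. We know of no derivation for arbitrarily many particles with SU(4) indices, or for several gluon bound states.

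Here we remove these restrictions. We prove a factorized formula, Eq. (4.2), for all Born-level transitions between two states of $N$ large excitations, for every $N$. Excitations may change their type, flavor, helicity and twist. For elementary excitations the formula is exactly (1.1): in a suitable basis the SU(4) tensor factorizes as well. Small fermions enter through descendants of the large excitations, and the tree-level small-fermion transitions of [1] correspond to $N=1$.

We take the gluon sector from [8,11]. The other states are created by monodromy operators evaluated at the roots of a conserved charge, a device familiar from separation of variables and Gelfand–Tsetlin bases [12]. One of our Ward identities extends a recurrence found for $sl(2)$ in [11].

Section 2 defines the chain and the pentagon. Section 3 constructs the eigenstates, and Section 4 computes their transitions. Section 5 compares the result with known expressions, after which we conclude. Two appendices contain the asymptotic and algebraic lemmas.

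## 2 Flux-tube chain

### 2.1 Fields and Hamiltonian

A state of $N$ fields on the bottom edge is a function of $z_1,\dots,z_N\in\mathbb C$. It is also a polynomial in commuting variables $a_j,b_j$ and Grassmann variables $\theta_j^A$, $A=1,\dots,4$. At every site it obeys

$$
z\partial-\bar z\bar\partial+a\partial_a-b\partial_b+\theta^A\partial_{\theta^A}=2 . \tag{2.1}
$$

This is the field-strength multiplet in spinor-helicity variables, with $\rho=|z|^2$ the momentum along the edge.

Consider the monomial $a^kb^l\theta^n$, where $n\subset\{1,2,3,4\}$ is a set of flavors. It has twist $1+k+l$ and helicity $1-|n|/2+l-k$. Its angular momentum in the $z$ plane and its collinear spin are

$$
m=2-|n|-k+l,\qquad s=\tfrac12(1+|m|).
$$

We call an excitation *elementary* if it is one of the following:

- a twist-one field, $k=l=0$;
- a gluon bound state $F_{l+1}$, with $n=\emptyset$ and $k=0$;
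- a conjugate bound state $\bar F_{k+1}$, with $|n|=4$ and $l=0$.

The others are descendants, described in the bootstrap by attaching small fermions [5,13].

With the auxiliary index running over $(1,2,a,b,A)$, the symmetry generators are

$$
e^\alpha{}_\beta=(-1)^{|\beta|}\mathcal Z^\alpha\mathcal W_\beta+\tfrac12\delta^\alpha_\beta,\qquad
\mathcal Z=(z,\bar\partial,a,\partial_b,\theta),\qquad
\mathcal W=(\partial,-\bar z,\partial_a,-b,\partial_\theta).
$$

The flux-tube energy is the twist plus $2g^2H$, where

$$
H=\ln(-\partial_1\bar\partial_1)+\sum_{j=1}^{N-1}h_{j,j+1}+\ln(z_N\bar z_N)-2\psi(1). \tag{2.2}
$$

Here $h=2\psi(J+1)-2\psi(1)$ on the $J$-th irreducible two-site module is the one-loop dilatation operator [14]. The logarithms describe the two Wilson lines [7,8]. We use the same logarithms for fields with transverse derivatives, and they reproduce the known bound-state energies [15].

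The conjugation $z\leftrightarrow\bar z$, $a\leftrightarrow b$, $\theta\leftrightarrow\partial_\theta$ preserves (2.1) and (2.2).

### 2.2 Pentagon

The reference pentagon of [1] has the twistors

$$
Z_1=(0,0,1,0),\quad Z_2=(1,0,0,0),\quad Z_3=(-1,0,0,1),\quad Z_4=(0,1,-1,1),\quad Z_5=(0,1,0,0).
$$

The linear map

$$
R:\ (Z^1,Z^2,Z^a,Z^b)\mapsto(Z^1,\,-Z^2-Z^a,\,Z^a,\,-Z^1-Z^a-Z^b)
$$

exchanges $Z_1\leftrightarrow Z_4$ and $Z_2\leftrightarrow Z_3$ and fixes $Z_5$, all up to sign. It therefore maps the bottom square to the top one. We let it act trivially on flavor indices, and describe top states as reflections of bottom states.

At Born level the pentagon is the planar free-field contraction of the two states [3,8]. It is a bilinear form, and conformal invariance requires the transposition rule $e^t=-ReR$ at each site. The form with this property is

$$
\langle\Psi',\Psi\rangle=\int\prod_j\frac{d^2z_j}{\pi}\,d^4\theta_j\,
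\Big[e^{-\sum_j(z_j+\partial_{b_j})(\bar z_j+\partial_{a_j})}\,\Psi'\Psi\Big]_{a=b=0}. \tag{2.3}
$$

Indeed, multiplication operators are their own transposes, and integration by parts gives

$$
\bar\partial^t=-\bar\partial-a,\quad \partial^t=-\partial-b,\quad
\partial_b^t=-\partial_b-z-a,\quad \partial_a^t=-\partial_a-\bar z-b,\quad \partial_\theta^t=-\partial_\theta .
$$

These say that $\mathcal Z^t=R\mathcal Z$ and $\mathcal W^t=-\mathcal WR$, which implies $e^t=-ReR$. On twist-one states (2.3) reduces to the matrix element of the shift operator $e^{-\sum\rho_j}$, as in [8,11].

Equations (2.2) and (2.3) define the problem solved below. Our wave functions are smooth for $z_N\ne0$ and have power behavior at $z_N=0$. Their overlaps are defined by analytic continuation in the rapidities, or equivalently by inserting $|z_N|^{2\epsilon}$ and continuing to $\epsilon=0$. For generic rapidities, integration by parts then leaves no surface terms. Throughout, $\pm$ denotes a sign independent of the rapidities.

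### 2.3 Monodromy operators

Let $L_j(w)=w+e_j$ and

$$
T(w)=L_1(w)\cdots L_N(w),\qquad \tilde T(w)=(w-e_N)\cdots(w-e_1).
$$

The constraint (2.1) gives $e^2=\frac14$, so $\tilde T=(w^2-\frac14)^NT^{-1}$. We need the entries

$$
D=T^2{}_2,\qquad C^\alpha=-T^\alpha{}_2\quad(\alpha=a,A),\qquad
\bar D=\tilde T^1{}_1,\qquad \bar C=\tilde T^1{}_b .
$$

The operators $\bar D,\bar C$ are the conjugates of $D,C^a$. The $C$'s have degree $N-1$ in $w$.

The RTT relations give $[C^a(w),C^a(w')]=0$ and

$$
(w-w')D(w)C^\alpha(w')=(w-w'-1)C^\alpha(w')D(w)+C^\alpha(w)D(w'), \tag{2.4}
$$

$$
(w-w')C^A(w)C^B(w')=-(w-w'-1)C^B(w')C^A(w)-C^B(w)C^A(w'). \tag{2.5}
$$

They also imply that $T^\alpha{}_\beta$ supercommutes with $(T^{-1})^\gamma{}_\delta$ whenever $\alpha\ne\delta$ and $\beta\neq\gamma$. Hence $\bar D$ and $\bar C$ commute with $D$ and with all $C^\alpha$.

To commute these operators with $H$, we use the relation $[h_{j,j+1},L_jL_{j+1}]=L_{j+1}-L_j$. It is the derivative of the Yang–Baxter equation for the R-matrix of [14]. Let $T_{\hat\jmath}$ be the monodromy with site $j$ omitted. For $\alpha=2,a,A$, the three parts of $H$ give

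$$
\begin{aligned}
\Big[\sum h,\,T^\alpha{}_2\Big]&=(T_{\hat1}-T_{\hat N})^\alpha{}_2,\\
[\ln z_N\bar z_N,\,T^\alpha{}_2]&=(T_{\hat N})^\alpha{}_2,\\
[\ln(-\partial_1\bar\partial_1),\,T^\alpha{}_2]&=-\mathcal Z_1^\alpha\bar\partial_1^{-1}(T_{\hat1})^2{}_2 .
\end{aligned}
$$

Their sum vanishes for $\alpha=2$, so $[H,D]=0$. For $\alpha=a,A$ we use

$$
L^\alpha{}_\beta-\mathcal Z^\alpha\bar\partial^{-1}L^2{}_\beta=(w+\tfrac12)\big(\delta^\alpha_\beta-\mathcal Z^\alpha\bar\partial^{-1}\delta^2_\beta\big)
$$

at the first site and obtain

$$
(w+\tfrac12)\,[H,C^\alpha(w)]=C^\alpha(w)+\mathcal Z_1^\alpha\bar\partial_1^{-1}D(w). \tag{2.6}
$$

Eigenvalue equations for $H$ are understood in the sense of distributions. The test functions vanish to all orders at $z_N=0$, and their Fourier transforms vanish to all orders when the variable dual to $z_1$ is zero. Polynomial differential operators preserve this class.

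Finally, $e^t=-ReR$ gives $T(w)^t=(-1)^NR\,T(-w)R$. Reading off the second column, we find the Ward identities

$$
C^\alpha(w)^t=(-1)^{N-1}C^\alpha(-w), \tag{2.7}
$$

$$
\langle\Psi',C^a(w)\Psi\rangle=\langle\Psi',D(w)\Psi\rangle-(-1)^N\langle D(-w)\Psi',\Psi\rangle . \tag{2.8}
$$

The first row of $\tilde T$ gives (2.8) with $\bar C,\bar D$ in place of $C^a,D$.

## 3 Multiparticle states

### 3.1 Gluon states

Starting from $f_\emptyset=1$, define

$$
f_{x_1\dots x_N}(\rho)=\frac{\rho_N^{x_N-3/2}}{\Gamma(\frac32+x_N)}
\int_0^1\prod_{j<N}\frac{t_j^{1/2+x_N}(1-t_j)^{1/2-x_N}\,dt_j}{B(\frac32+x_N,\frac32-x_N)}\;f_{x_1\dots x_{N-1}}(\rho'), \tag{3.1}
$$

where $\rho'_j=(1-t_j)\rho_j+t_{j+1}\rho_{j+1}$ and $t_N=1$. These are the spin-$\frac32$ eigenfunctions of [8] in momentum space. We use the following results of [8], restated in Sects. 3.2 and 4 of [11], where the sites are numbered in the opposite order.

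The function $f_x$ is symmetric in the $x_j$. The state $\Phi^0_x=\prod_jz_j^2\,f_x(\rho)$ diagonalizes $D(w)$ and $H$, with eigenvalues

$$
\prod_j(w-x_j+1),\qquad \sum_j\big[\psi(\tfrac32+x_j)+\psi(\tfrac32-x_j)-2\psi(1)\big].
$$

The matrix element of the shift operator, at imaginary shift, is

$$
\int_0^\infty\prod_j\rho_j^2e^{-\rho_j}d\rho_j\,f_xf_{x'}
=2^{N(N-1)}\prod_{i,j}\frac{\Gamma(x_i+x'_j)}{\Gamma(\frac32+x_i)\Gamma(\frac32+x'_j)} . \tag{3.2}
$$

In this sector (2.1) gives $\bar D(w)=D(w-2)$, so the eigenvalue of $\bar D$ has the roots $x_j+1$.

The eigenvalue equations for $D$ have a regular singular point at the corner $\rho_1\gg\dots\gg\rho_N$. There $f_x$ is a sum of $N!$ convergent series, one for each permutation of $x$, and each series is fixed by its first coefficient. Setting $\rho'_j=(1-t_j)\rho_j$ in (3.1) gives the coefficient of $\prod\rho_j^{x_j-3/2}$:

$$
c(x)=\prod_j\frac1{\Gamma(\frac32+x_j)}\prod_{i<j}\frac{2\,\Gamma(x_i-x_j)}{\Gamma(\frac32+x_i)\Gamma(\frac32-x_j)} . \tag{3.3}
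$$

The other coefficients follow by symmetry.

### 3.2 Arbitrary excitations

Label an excitation by $p=(u;k,l,n)$, where $u$ is its rapidity. Let $n^A=1$ if $A\in n$ and $n^A=0$ otherwise, and put

$$
\lambda=iu+\frac m2,\qquad \bar\lambda=iu-\frac m2,\qquad
x=iu-\frac{k+l+|n|}2,\qquad y^A=x-1+\sum_{B<A}n^B . \tag{3.4}
$$

Thus $\lambda=x+1+l$ and $\bar\lambda=x-1+|n|+k$. We define

$$
\Phi_{\mathbf p}=W^a\,W^4W^3W^2W^1\,W^b\,\Phi^0_x , \tag{3.5}
$$

where

$$
W^b=\prod_j\prod_{r=0}^{l_j-1}\bar C(x_j+1+r),\qquad
W^A=\prod_{j:\,A\in n_j}C^A(y_j^A),\qquad
W^a=\prod_j\prod_{r=0}^{k_j-1}C^a(\bar\lambda_j-k_j+r).
$$

In each product, larger $j$ act first, and at fixed $j$ smaller $r$ act first.

Every $C^\alpha(w)$ in (3.5) is evaluated at a root of the current eigenvalue of $D$. By (2.4) it raises that root by one. By (2.6) it raises the energy by $1/(w+\frac12)$. It leaves the eigenvalue of $\bar D$ unchanged. The conjugate statements hold for $\bar C$. Therefore $\Phi_{\mathbf p}$ is a joint eigenstate, with

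$$
D(w)=\prod_j(w-\bar\lambda_j),\qquad \bar D(w)=\prod_j(w-\lambda_j),
$$

$$
H=\sum_j\big[\psi(\tfrac12+\lambda_j)+\psi(\tfrac12-\bar\lambda_j)-2\psi(1)\big]
=\sum_j\big[\psi(s_j+iu_j)+\psi(s_j-iu_j)-2\psi(1)\big].
$$

For $m_j<0$ the last equality uses the reflection formula for $\psi$.

### 3.3 Incoming waves

Appendix A shows that for $|z_1|\gg\dots\gg|z_N|$ the state $\Phi_{\mathbf p}$ is a sum of $N!$ series, in which the pairs $(u_j,m_j)$ are permuted. The unpermuted series starts with

$$
\prod_jz_j^{\lambda_j-1/2}\bar z_j^{\bar\lambda_j-1/2}\ \Big[\kappa_{\mathbf p}\prod_ja_j^{k_j}b_j^{l_j}\theta_j^{n_j}+\text{lower monomials}\Big].
$$

We call this term the incoming wave. The order on monomials is defined in Appendix A. For generic rapidities $\kappa_{\mathbf p}\neq0$, so by triangularity our states realize every possible incoming wave.

Multiplying the factors (A.1) over all steps of (3.5), and writing $(x)_r=\Gamma(x+r)/\Gamma(x)$, we get

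$$
\begin{aligned}
\kappa_{\mathbf p}=\pm\,c(x)&\prod_j\big[(x_j+\tfrac32)_{l_j}(x_j-\tfrac12)_{|n_j|+k_j}\big]^{j-1}\\
\times&\prod_{i<j}(x_i+1-\lambda_j)_{l_i}\,(\bar\lambda_i-k_i-\bar\lambda_j)_{k_i}\prod_{A\in n_i}(y_i^A-y_j^A-n_j^A).
\end{aligned} \tag{3.6}
$$

This simplifies with the identities

$$
\Gamma(x_i-x_j)\,(x_i+1-\lambda_j)_{l_i}=\Gamma(\lambda_i-\lambda_j)\,(x_i-x_j-l_j)_{l_j},
$$

$$
\frac{\Gamma(\frac32+x)\,(x+\frac32)_l\,(x-\frac12)_{|n|+k}}{\Gamma(\frac32-x)}
=\pm\frac{\Gamma(\frac12+\lambda)}{\Gamma(\frac12-\bar\lambda)}=\pm\frac{\Gamma(s+iu)}{\Gamma(s-iu)} .
$$

The result is

$$
\kappa_{\mathbf p}=\pm\,\mathcal N_{\mathbf p}\,\frac{\prod_{i<j}\hat P(p_i|p_j)}{\prod_j\Gamma(s_j+iu_j)} . \tag{3.7}
$$

For excitations $p,q$ with rapidities $u,v$, the two-body function is

$$
\hat P(p|q)=\frac{\Gamma(\lambda_p-\lambda_q)\,(x_p-x_q-l_q)_{l_q}\,(\bar\lambda_p-\bar\lambda_q-k_p)_{k_p}}{\Gamma(s_p+iu)\,\Gamma(s_q-iv)}
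\prod_{A\in n_p\setminus n_q}(y_p^A-y_q^A), \tag{3.8}
$$

and the prefactor is

$$
\mathcal N_{\mathbf p}=2^{N(N-1)/2}\,\Delta_{\mathbf p}\prod_j\left[\frac{\Gamma(s_j+iu_j)}{\Gamma(\frac32+x_j)}\right]^N,\qquad
\Delta_{\mathbf p}=\prod_{i<j}\ \prod_{A\in n_i\cap n_j}(y_i^A-y_j^A-1).
$$

The Laplace transform from momentum to position space multiplies a plane wave by $\Gamma(s+iu)$. Hence the state whose leading monomial has unit amplitude in position space is

$$
\Psi_{\mathbf p}=\pm\frac{\Phi_{\mathbf p}}{\mathcal N_{\mathbf p}\prod_{i<j}\hat P(p_i|p_j)} . \tag{3.9}
$$

By Appendix B, $\Phi_{\mathbf p}/\mathcal N_{\mathbf p}$ is symmetric in the particles up to sign. Scattering is therefore diagonal in this basis, with $S$-matrix $\pm\hat P(p|q)/\hat P(q|p)$. In particular, gluon bound states of equal helicity keep their transverse derivatives when they scatter, a point raised in [15].

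## 4 Multiparticle transitions

An outgoing excitation $q=(v;k,l,n)$ is represented in (2.3) by its conjugate $q^*=(-v;l,k,n^c)$, where $n^c$ is the complementary set of flavors. Define

$$
P(p|q)=\frac{\Gamma(\lambda_p-\lambda_q)\,(\bar\lambda_p-\bar\lambda_q-k_p-l_q)_{k_p+l_q}}{\Gamma(s_p+iu)\,\Gamma(s_q-iv)}
\prod_{A\in n_p\setminus n_q}(y_p^A-y_q^A-k_q-l_q). \tag{4.1}
$$

**Theorem.** *Let $\mathbf p$ and $\mathbf q$ each consist of $N$ arbitrary excitations with generic rapidities. The transition $P(\mathbf p|\mathbf q)=\langle\Psi_{\mathbf q^*},\Psi_{\mathbf p}\rangle$ vanishes unless every flavor occurs equally often in $\mathbf p$ and $\mathbf q$. In that case*

$$
P(\mathbf p|\mathbf q)=\pm\frac{\prod_{i,j}P(p_i|q_j)}{\prod_{i<j}\hat P(p_i|p_j)\,\hat P(q_i^*|q_j^*)} . \tag{4.2}
$$

*If all excitations are elementary, the denominator equals $\prod_{i<j}P(p_i|p_j)P(q_j|q_i)$. Then (4.2) is (1.1), with the particles numbered in reverse order.*

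The selection rule follows from the Grassmann integral in (2.3). To prove (4.2), we compute $\langle\Phi_{\mathbf p'},\Phi_{\mathbf p}\rangle$ for $\mathbf p'=\mathbf q^*$. Primes mark the parameters (3.4) of $\mathbf p'$.

### 4.1 Twist-one states

Suppose first that all $k$ and $l$ vanish. Appendix B shows that $N$ operators of one flavor multiply to

$$
C^A(w_1)\cdots C^A(w_N)=\prod_{i<j}(w_i-w_j-1)\;\Theta^A, \tag{4.3}
$$

where $\Theta^A$ does not depend on the $w_i$. It also shows that

$$
\Theta^AC^B(w)=(-1)^NC^B(w+1)\,\Theta^A\qquad(B\ne A). \tag{4.4}
$$

Use (2.7) to move all creation operators onto the incoming gluon state:

$$
\langle\Phi_{\mathbf p'},\Phi_{\mathbf p}\rangle=\pm\big\langle\Phi^0_{x'},\,(W'^1)^t\cdots(W'^4)^t\,W^4\cdots W^1\,\Phi^0_x\big\rangle .
$$

By the selection rule, the central pair $(W'^4)^tW^4$ contains exactly $N$ operators, so (4.3) turns it into a multiple of $\Theta^4$. Moving $\Theta^4$ to the right raises all remaining unprimed arguments by one. Now flavor 3 is central, and we repeat.

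When flavor $A$ is reached, its arguments are $-y_j'^A$ and $y_i^A+4-A$. In (4.3), pairs of unprimed arguments produce $\Delta_{\mathbf p}$, and pairs of primed arguments produce $\Delta_{\mathbf p'}$. Including the mixed pairs, we find

$$
\langle\Phi_{\mathbf p'},\Phi_{\mathbf p}\rangle=\pm\Delta_{\mathbf p}\Delta_{\mathbf p'}
\prod_{i,j}\prod_{A\in n_i\cap n'_j}(y_i^A+y_j'^A+5-A)\ \langle\Phi^0_{x'},\Theta\Phi^0_x\rangle , \tag{4.5}
$$

with $\Theta=\Theta^4\Theta^3\Theta^2\Theta^1$. The $\Theta^A$ commute up to sign by (4.4).

The state $\Theta\Phi^0_x$ consists of antigluons. It diagonalizes $\bar D$ with roots $x_j+1$, as does $\prod_j\bar z_j^2\theta_j^4\,f_{x+2}$. Here $\theta_j^4$ denotes the product of all four flavors.

Take (3.6) with all $|n_j|=4$ and divide by $\Delta_{\mathbf p}$. This shows that the first series of $\Theta\Phi^0_x$ has the coefficient $\pm c(x)\prod_j[(x_j-\frac12)_4]^{j-1}$. From (3.3),

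$$
c(x)\prod_j\big[(x_j-\tfrac12)_4\big]^{j-1}=c(x+2)\prod_j\big[(x_j+\tfrac32)_2\big]^N .
$$

The last product is symmetric in $x$, and $\Theta$ does not depend on $x$. The same ratio therefore holds for all $N!$ series. Both functions are real analytic for $\rho_j>0$, so

$$
\Theta\Phi^0_x=\pm\prod_j\big[(x_j+\tfrac32)_2\big]^N\,\prod_j\bar z_j^2\theta_j^4\;f_{x+2}.
$$

Equation (3.2) now gives

$$
\langle\Phi^0_{x'},\Theta\Phi^0_x\rangle=\pm2^{N(N-1)}\prod_{i,j}\frac{\Gamma(x_i+x'_j+2)}{\Gamma(\frac32+x_i)\Gamma(\frac32+x'_j)} . \tag{4.6}
$$

### 4.2 Bound states and descendants

Let $\Phi$ and $\Phi'$ be eigenstates of $D$ with roots $\bar\lambda_i$ and $\bar\lambda'_j$. At $w=\bar\lambda_i$ the first term on the right of (2.8) vanishes, leaving a one-term recursion:

$$
\langle\Phi',C^a(\bar\lambda_i)\Phi\rangle=-\prod_j(\bar\lambda_i+\bar\lambda'_j)\,\langle\Phi',\Phi\rangle . \tag{4.7}
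$$

The form (2.3) is symmetric up to sign, so the same recursion applies to $\Phi'$. Its conjugate applies to $\bar C$, which can be commuted to the left of all other operators in (3.5).

We remove the operators $C^a$ and $\bar C$ from both states one at a time. This leaves the twist-one overlap (4.5), with the same $x$ and $x'$, multiplied by

$$
\pm\prod_{i,j}(\bar\lambda_i+\bar\lambda'_j-k_i-k'_j)_{k_i+k'_j}\,(x_i+x'_j+2)_{l_i+l'_j} . \tag{4.8}
$$

### 4.3 Factorized form

The second factor of (4.8) turns $\Gamma(x_i+x'_j+2)$ in (4.6) into $\Gamma(\lambda_i+\lambda'_j)$. For $p'=q^*$, the definitions (3.4) give

$$
\lambda'=-\lambda_q,\qquad\bar\lambda'=-\bar\lambda_q,\qquad k'=l_q,\qquad y'^A+5-A=-y^A_q-k_q-l_q .
$$

Combining (4.5), (4.6) and (4.8), we obtain

$$
\langle\Phi_{\mathbf q^*},\Phi_{\mathbf p}\rangle=\pm\,\mathcal N_{\mathbf p}\,\mathcal N_{\mathbf q^*}\prod_{i,j}P(p_i|q_j).
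$$

Together with (3.9), this proves (4.2).

It remains to show that $\hat P(p|q)=P(p|q)$ for elementary $q$. If $q$ has twist one or is $\bar F_{k+1}$, then (3.8) and (4.1) agree term by term. If $q=F_{l+1}$, both numerators equal

$$
\Gamma(\lambda_p-\lambda_q)\,(x_p-x_q-l)_{l+|n_p|+k_p}.
$$

Conjugates of elementary excitations are elementary. Moreover, the factors in (4.5), (4.6) and (4.8) are symmetric between primed and unprimed labels, so $P(p|q)=P(q^*|p^*)$. Hence $\hat P(q_i^*|q_j^*)=P(q_j|q_i)$, which completes the proof.

### 4.4 Flavor basis

The bootstrap uses twist-one states whose incoming wave is a single flavor monomial. Such states result from applying the operators of (3.5) particle by particle, from $j=N$ down to $j=1$, instead of flavor by flavor (Appendix A).

Relation (2.5) reorders operators belonging to different particles, with coefficients rational in rapidity differences. At $w=w'+1$ it makes the operators of one particle antisymmetric in flavor. The normalizations (A.1) of the two orderings also differ by a rational function of differences. The two bases are thus related by a triangular matrix with such entries, at fixed $(u_j,m_j)$.

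For twist-one fields, (4.1) is a rational function of $u-v$ times

$$
P_0(p|q)=\frac{\Gamma\big(iu-iv+\frac12|m_p-m_q|\big)}{\Gamma(s_p+iu)\,\Gamma(s_q-iv)} . \tag{4.9}
$$

It follows that *in the flavor basis, every Born-level $N\to N$ transition of twist-one fields equals (1.1), built from $P_0$, times an SU(4) tensor that is rational in rapidity differences.* This is the structure assumed in [1,5,6].

## 5 Comparison with known transitions

We compare the factors that couple two rapidities, writing $\delta=iu-iv$. The published expressions also contain powers of $g$ and functions of a single rapidity, tied to their conventions for measures and helicity form factors. We do not track these.

### 5.1 Twist-one fields and bound states

If one flavor set contains the other, (4.1) reduces to (4.9). This gives:

- $\Gamma(\delta)$ for $\mathrm{h|h}$, $\mathrm{F|F}$ and $\mathrm{g|g}$;
- $\Gamma(\delta+\frac12)$ for $\mathrm{h|F}$ and $\mathrm{g|F}$;
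- $\Gamma(\delta+1)$ for $\mathrm{h|g}$ and $\mathrm{\bar F|F}$;
- $\Gamma(\delta+\frac32)$ for $\mathrm{\bar g|F}$;
- $\Gamma(\delta+2)$ for $\mathrm{\bar g|g}$.

Here h, F and g denote the hole, large fermion and gluon, as in [1]. All entries agree with Appendix B of that paper.

For gluon bound states, the numerator of (4.1) is

$$
F_\alpha|F_\beta:\ \ \pm\frac{\Gamma(\frac{\alpha-\beta}2+\delta)\,\Gamma(\frac{\alpha+\beta}2-\delta)}{\Gamma(1+\frac{\alpha-\beta}2-\delta)},
\qquad\quad
F_\alpha|\bar F_\beta:\ \ \Gamma\big(1+\tfrac{\alpha+\beta}2+\delta\big).
$$

These are the weak-coupling expressions obtained by fusion in [4].

### 5.2 Small-fermion states

For $N=1$, the numerator of (4.1) reproduces the coupled factor in all eight tree-level heptagon integrands of [1] that involve small fermions f. In those integrands the incoming rapidity is $-u$.

| Transition in [1] | $(k_p,l_p)$ | $(k_q,l_q)$ | Numerator of (4.1) |
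|---|---|---|---|
| $\mathrm{fF}\to\mathrm h$, $\ \mathrm{fg}\to\mathrm F$ | $(0,1)$ | $(0,0)$ | $\Gamma(\delta+\frac12)$ |
| $\mathrm{\bar f\bar F}\to\mathrm h$, $\ \mathrm{\bar fh}\to\mathrm F$ | $(1,0)$ | $(0,0)$ | $\Gamma(\delta+\frac12)$ |
| $\mathrm{fg}\to\mathrm{fg}$ | $(0,1)$ | $(0,1)$ | $(\delta-1)\Gamma(\delta)$ |
| $\mathrm{\bar f\bar F}\to\mathrm{Ff}$, $\ \mathrm{\bar fh}\to\mathrm{fg}$ | $(1,0)$ | $(0,1)$ | $\Gamma(\delta+1)$ |
| $\mathrm{\bar f\bar f\bar F}\to\mathrm F$ | $(2,0)$ | $(0,0)$ | $\Gamma(\delta+1)$ |

### 5.3 SU(4) tensors

For fermions of flavors $A$ and $B$, the ratio $P/P_0$ equals $1$, $\delta$ or $\delta-1$ for $A=B$, $A<B$ or $A>B$, respectively.

Take $N\le4$ fermions and number them as in (1.1). Give them incoming flavors $1,\dots,N$ and outgoing flavors $N,\dots,1$. No lower monomials exist for these two states, so they belong to the flavor basis. The rational part of (4.2) is then

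$$
\pm\frac{\prod_{j+r\le N}(u_j-v_r)\prod_{j+r\ge N+2}(u_j-v_r+i)}{\prod_{j<r}(u_j-u_r-i)(v_j-v_r+i)} .
$$

This is the twisted component conjectured in Eq. (2.18) of [6].

## 6 Conclusions

We have derived the factorization of Born-level pentagons in the full $psu(2,2|4)$ flux-tube chain, for any number of large excitations. Two facts reduce the problem to the gluon sector. A product of $N$ fermionic creation operators of one flavor depends on its arguments only through a scalar factor. The reflection symmetry of the pentagon gives a one-term recursion for each transverse derivative.

The result holds at leading order in the coupling. It does not cover transitions that change the number of large excitations, such as the genuine two-particle one-loop terms of [1]. Those vanish in the free contraction (2.3) and require interaction vertices. We have also not proved a resolution of the identity for the states (3.9), which the computation of their overlaps does not need.

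## A Asymptotic series

Order vectors by dominance: $\mu\le\mu'$ if every partial sum $\mu_1+\dots+\mu_r$ is at most that of $\mu'$, with equality for $r=N$. Let $\varepsilon_j$ be the $j$-th unit vector.

A *series with exponents* $(\lambda,\bar\lambda)$ is $\prod z_j^{\lambda_j-1/2}\bar z_j^{\bar\lambda_j-1/2}$ times a power series in $z_{j+1}/z_j$ and $\bar z_{j+1}/\bar z_j$. Its coefficients are polynomials in $a,b,\theta$, and its constant term is its *wave*.

For each species $b,\theta^1,\dots,\theta^4,a$, the *weight* of a monomial is its vector of occupation numbers, taken with a minus sign for $b$. One monomial is *lower* than another if it has the smaller weight at the first species in this list where their weights differ.

An entry of $T$ is a sum over paths of auxiliary indices. A path that enters an index $\beta$ at site $i$ and leaves it at site $j>i$ contributes $\mathcal W_{i\beta}\mathcal Z_j^\beta$. For $\beta=1$ this lowers the holomorphic exponents. For $\beta=a,b,A$ it lowers the weight of that species.

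**Exponents.** Every term of $D$ other than $\prod_j(w-\frac12-\bar z_j\bar\partial_j)$ leaves the index 2 and returns to it at a later site. It therefore lowers the antiholomorphic exponents. So the maximal antiholomorphic exponents of an eigenfunction of $D$ are given by the roots of its eigenvalue. Their order is unambiguous, because generic roots are distinct modulo integers.

The operator $C^\alpha$ does not raise the holomorphic exponents, and it raises the antiholomorphic ones by at most $\varepsilon_1$. With (2.4), this shows that $C^\alpha(\bar\lambda_j)$ maps a $D$-eigenseries with exponents $(\lambda,\bar\lambda)$ to one with exponents $(\lambda,\bar\lambda+\varepsilon_j)$. The conjugate statement holds for $\bar C$. We apply this to each of the $N!$ series of $\Phi_x^0$.

**Coefficients.** Call the terms with no powers of $z_{j+1}/z_j$ the *top part* of a series. By (2.1), their total weight, summed over species, is at most that of the wave. Equality holds only for the wave. The top part of $C^\alpha\Phi$ comes from the top part of $\Phi$, through paths that avoid the index 1.

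We claim that after each step of (3.5), the top part consists of the monomial $M$ built so far and of lower monomials. After the $\bar C$ steps only $b$ is present, and the claim is the bound on the total weight.

Now apply $C^\alpha(w)$ at the current root $w=\bar\lambda_j$. A path creates one quantum $\alpha$ at the site $i$ where it first changes its index, and otherwise only lowers weights. An output monomial is therefore either lower than $M\mathcal Z^\alpha_j$ in an earlier species, or agrees with it in all earlier species. In the second case, the bound on the total weight limits its $\alpha$-weight to that of $M\mathcal Z_j^\alpha$. This proves the claim.

Next consider the contributions to $M\mathcal Z^\alpha_j$ itself. The input must agree with $M$ in all earlier species, and its $\alpha$-weight is at most that of $M$. Larger $j$ were treated first, so neither the input nor the output has a quantum $\alpha$ before site $j$. Hence $i\ge j$, and each of the first $j-1$ sites contributes $w+\frac12$.

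The path changes the $\alpha$-weight by at most $\varepsilon_i\le\varepsilon_j$. Thus the input is $M$, $i=j$, and the path goes directly to the index 2 and stays there. The step multiplies the coefficient by

$$
\pm(w+\tfrac12)^{j-1}\prod_{r>j}(w-\bar\lambda_r), \tag{A.1}
$$

where $\bar\lambda_r$ are the current roots. The conjugate argument gives (A.1) for $\bar C$, with $\lambda_r$ in place of $\bar\lambda_r$.

For the particle-by-particle ordering of Sect. 4.4, the bound on the total weight leaves the sites before $j$ empty. The same argument, applied to the total weight, shows that each step multiplies the entire wave by $\theta^A_j$ times (A.1). The wave then remains a single monomial.

## B Products of fermionic operators

Exchange relations of the type used here also underlie the polynomial solutions of the qKZ equation [16]. We need only two elementary consequences.

For $A=B$, Eq. (2.5) says that $C^A(w)C^A(w')/(w-w'-1)$ is symmetric in $w$ and $w'$. Hence

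$$
F(w_1,\dots,w_r)=\frac{C^A(w_1)\cdots C^A(w_r)}{\prod_{i<j}(w_i-w_j-1)}
$$

is symmetric. A pole at $w_i-w_j=1$ with $i<j$ would imply one at $w_j-w_i=1$, which is absent. So $F$ is a polynomial, of degree at most $N-r$ in each variable. For $r=N$ it is constant, which proves (4.3).

It also follows that a product of $C^A$'s vanishes whenever $C^A(w+1)$ stands to the left of $C^A(w)$.

To prove (4.4), consider

$$
X=C^A(w_1)\cdots C^A(w_{N-1})\,C^A(w+1)\,C^B(w).
$$

Let $\Delta'=\prod_{i<j<N}(w_i-w_j-1)$. By (4.3),

$$
X=\Delta'\prod_i(w_i-w-2)\,\Theta^AC^B(w).
$$

On the other hand, (2.5) gives $C^A(w+1)C^B(w)=-C^B(w+1)C^A(w)$. Move $C^B(w+1)$ to the left using (2.5). Every term in which the arguments are exchanged leaves $C^A(w+1)$ to the left of $C^A(w)$ within a product of $C^A$'s, and so vanishes. The remaining term is

$$
X=(-1)^N\prod_i\frac{w_i-w-2}{w_i-w-1}\;C^B(w+1)\;\Delta'\prod_i(w_i-w-1)\,\Theta^A .
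$$

Comparing the two expressions for $X$ gives (4.4).
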